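\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand\PP{{\mathbb{P}}}
\newcommand\oo{{\mathcal O}}
\newcommand\ii{{\mathcal I}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\title{Secant lines and the degree of threefolds not of general type in $\PP^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that every smooth complex threefold of degree at least $65$ in $\PP^5$ is of general type. When $\chi(\oo_X)\leq 1$, degree at least $53$ is enough. In particular, a smooth rational threefold in $\PP^5$ has degree at most $52$. The main tool is the Hodge index theorem on the abstract secant variety.
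\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a smooth subvariety of codimension $2$ in a complex projective space, and suppose that $X$ is not of general type. If $X$ is a surface, then its degree is bounded by a theorem of Ellingsrud and Peskine \cite{EP}, which confirmed a conjecture of Hartshorne and Lichtenbaum on rational surfaces. The bound was made explicit by Braun and Fl{\o}ystad \cite{BF}, who obtained $105$. It was lowered to $66$ in \cite{BC} and to $52$ in \cite{DS}.

For threefolds in $\PP^5$, boundedness was proved by Braun, Ottaviani, Schneider and Schreyer \cite{BOSS1} (see also \cite{EFG}). The arithmetically Buchsbaum examples were classified by Chang \cite{Chang}, and Decker and Popescu \cite{DP} constructed examples of degree $17$ and $18$. They expected the bound to be much higher than for surfaces. The arguments of \cite{BOSS1} and \cite{EFG} are asymptotic, and we know of no explicit value in the literature. Our aim is to provide one.

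\begin{thm}\label{main}
Let $X\subset\PP^5$ be a smooth threefold of degree $d$ which is not of general type. Then $d\leq 64$. If moreover $\chi(\oo_X)\leq 1$, then $d\leq 52$.
\end{thm}

The second statement applies to rationally connected threefolds and to threefolds birational to a smooth Calabi--Yau threefold. We do not determine the optimal bound, which now lies between $18$ and $64$.

Let us outline the proof. Denote by $H$ the hyperplane class and put $A=K_X+H$. We study the number
$$\Delta=\frac{(AH^2)^2}{H^3}-A^2H\geq 0,$$
which measures how far $K_X$ is from a multiple of $H$. The universal secant line of $X$ is a sevenfold with a morphism to $\PP^5$, and the Hodge index theorem on it shows that $\Delta$ is large whenever $A^3$ is small compared with $A^2H$ and $AH^2$. This happens when $K_X$ is not big. In the other direction, we bound $\Delta$ from above in two ways. The first bound uses the derivatives of an equation of $X$, and it improves as the sectional genus moves away from Halphen's bound. The second, which goes back to \cite{BF}, compares a plane section of $X$ with a set linked to collinear points, and it improves as the sectional genus approaches Halphen's bound. Together with a Miyaoka--Yau inequality on the second reduction of $X$, these estimates leave no room for $d\geq 65$.

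Section \ref{sec-prel} fixes the notation and lists the results that we quote. The upper bounds for $\Delta$ are proved in Section \ref{sec-upper}, and the inequality coming from secant lines in Section \ref{sec-secant}. In Section \ref{sec-red} we turn the latter into lower bounds depending only on $d$. The proof of Theorem \ref{main} is completed in Section \ref{sec-proof}.

\section{Preliminaries}\label{sec-prel}
The following is assumed throughout the paper.

\begin{assumption}
$X\subset\PP^5$ is a smooth irreducible complex threefold of degree $d\geq 53$ which is not of general type.
\end{assumption}

We denote by $S\supset C\supset\Gamma$ general linear sections of $X$ of dimension $2$, $1$ and $0$, and by $\pi$ the genus of $C$. Let $s$ be the least degree of a hypersurface containing $X$. Since a smooth hypersurface of degree $d$ in $\PP^4$ is of general type, we have $s\geq 2$.

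\subsection{Known results}
The first result describes adjunction for threefolds in $\PP^5$. It is proved in \cite{BOSS2} and \cite{BSS}; see \cite[\S 5]{DP}, in particular Theorem 5.5 and Proposition 5.6 there.

\begin{thm}\label{adj}
For a smooth threefold $X\subset\PP^5$ of degree $d>13$, the divisor $A=K_X+H$ is nef and big. There are a smooth projective threefold $Z$, an ample divisor $A'$ on $Z$, and a morphism $\psi\colon X\to Z$ with $A=\psi^*A'$, such that $\psi$ is the blow-up of a (possibly empty) disjoint union of smooth curves.
\end{thm}

Next we need two cases of the Miyaoka--Yau inequality for pairs \cite[Thm.~B]{GT}.

\begin{thm}\label{MY}
Let $V$ be a smooth projective threefold, $L\subset V$ a smooth surface, and $a\in\{\frac12,1\}$. If $K_V+aL$ is nef, then
$$\big(c_2(V)+a(K_V+L)L\big)(K_V+aL)\geq\tfrac38(K_V+aL)^3.$$
\end{thm}

Finally, we use two facts on linear sections. The first combines the lifting theorem of Roth \cite{Roth} (see also \cite{MR}) with that of Laudal and Gruson--Peskine \cite{GP2}. The second is the connectedness of the numerical character \cite{GP1}.

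\begin{thm}\label{lift}
\begin{enumerate}
\item If $\Gamma$ lies on a curve of degree $t$ and $d>t^2+1$, then $X$ lies on a hypersurface of degree $t$.
\item Once the first difference of the Hilbert function of $\Gamma$ has dropped, it decreases strictly until it reaches $0$.
\end{enumerate}
\end{thm}

\subsection{Numerical invariants}
Put $d_i=A^iH^{3-i}$. These numbers are positive, and $d_1=2\pi-2-d$. We shall work with
$$u=\frac{d_1}{d},\qquad v=\frac{d_2}{d_1},\qquad w=u-v,\qquad \Delta=\frac{d_1^2}{d}-d_2=d_1w=duw.$$
The Hodge index theorem gives $w\geq0$ and $d_3\leq v^2d_1$.

The normal bundle $N$ of $X$ has $c_1(N)=A+5H$ and, by the self-intersection formula, $c_2(N)=dH^2$. Therefore
\begin{equation}\label{c2}
c_2(X)=A^2+4AH-(d-10)H^2,\qquad c_2(S)=d_2+5d_1-d(d-10).
\end{equation}
Riemann--Roch on $X$ and on $S$ now gives
\begin{align}
24\chi(\oo_X)&=(d-6)d_1-d(d-10)-3d_2-d_3,\label{chiX}\\
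d_2&=6\chi(\oo_S(-1))-\tfrac{11}{2}d_1+\tfrac12d(d-16).\label{chiS}
\end{align}
The bundle $E=N(-1)$ is globally generated, with $c_1(E)=A+3H$ and $c_2(E)=(d-4)H^2-AH$. As in \cite{BOSS1}, we use the positivity of its Segre class $c_1(E)^2-c_2(E)$. For every effective divisor $T$ on $X$ it gives
\begin{equation}\label{segre}
(d-13)H^2T\leq A^2T+7AHT.
\end{equation}
Taking $T\in|mA|$ with $m\gg0$, we get $40\leq v^2+7v$. Hence $u\geq v>3$.

The hypothesis on $K_X$ enters through the following variant of Siu's inequality \cite[Thm.~2.2.15]{Laz}.

\begin{lemm}\label{siu}
If $\tau>0$ is rational and $A-\tau H$ is not big, then
$$d_3\leq\frac{3}{d_2}\int_0^\tau(d_2-td_1)^2\,dt.$$
In particular, $d_3/d_1\leq 3v-3+1/v$.
\end{lemm}
\begin{proof}
Fix $n\geq1$ and let $m$ be sufficiently divisible. The restriction sequences to $S$ give
$$h^0(mA)-h^0(m(A-\tau H))\leq\sum_{j=0}^{m\tau-1}h^0(S,mA-jH)\leq\frac{m\tau}{n}\sum_{i=0}^{n-1}h^0\Big(S,m\big(A-\tfrac{i\tau}{n}H\big)\Big).$$
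Letting $m\to\infty$, we obtain $d_3\leq\frac{3\tau}{n}\sum_i\vol_S(A-\frac{i\tau}{n}H)$.

If $D$ is a big $\mathbb Q$-divisor on $S$ and $P$ is the positive part of its Zariski decomposition, then $\vol_S(D)=P^2\leq(PA)^2/d_2\leq(DA)^2/d_2$. So $\vol_S(A-tH)\leq(d_2-td_1)^2/d_2$ for every $t$, and we conclude by letting $n\to\infty$. The last assertion is the case $\tau=1$.
\end{proof}

\section{Upper bounds for $\Delta$}\label{sec-upper}
For an integer $\sigma\geq2$ we put
$$u_\sigma=\frac d\sigma+\sigma-5,\qquad \eps_\sigma=u_\sigma-u.$$
Thus $u_\sigma$ is the value of $u$ for a complete intersection of type $(\sigma,d/\sigma)$.

\subsection{The hypersurface of least degree}
We use the section of the twisted conormal bundle given by an equation of $X$. For surfaces this is a standard device (cf.~\cite{EP}, \cite{NR}).

\begin{prop}\label{jac}
We have $uw+\eps_s(u+s+2)\leq(s-1)^3/s$.
\end{prop}
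\begin{proof}
An equation of degree $s$ defines a section of $N^*(s)$. It is non-zero, since otherwise all partial derivatives of the equation would vanish on $X$. As $E^*\simeq E\otimes\det E^*$, the class $\zeta+(s-1)H-c_1(E)$ is effective on the fourfold $\PP(E)$, where $\zeta$ is the tautological class. Since $\zeta$ is nef, we may intersect with $\zeta^3$ and obtain
$$(s-1)H\big(c_1(E)^2-c_2(E)\big)\geq c_1(E)c_2(E).$$
After division by $d$ this reads
$$suv+(7s-d)u-(s+2)d+13s-1\geq0.$$
Substituting $v=u-w$ and $d=s(u+\eps_s-s+5)$ gives the assertion.
\end{proof}

\subsection{Comparison with sets linked to collinear points}
Let $2\leq\sigma\leq\min(s,8)$ and assume that $d>\sigma^2$. Write $d=k\sigma-r$ with $0\leq r<\sigma$, and put
$$z=r(\sigma+k-1-r),\qquad e=(\sigma+k-5)d-z,\qquad \Delta_0=\frac{(d-z)(rd-z)}{d},\qquad \lambda=\sigma+\Big\lfloor\frac d\sigma\Big\rfloor-1.$$
The next proposition consists of Halphen's bound \cite{GP1} and a form of the estimate of $\chi(\oo_S)$ by sporadic zeros from \cite{BF}, \cite{BC}. We include the proof because we need the exact constants.

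\begin{prop}\label{spor}
The number $\gamma=(e-d_1)/2$ is a non-negative integer, and
\begin{equation}\label{exact}
\Delta\leq\Delta_0+\Big(6\lambda-14-\frac{4e}{d}\Big)\gamma+\Big(3+\frac4d\Big)\gamma^2.
\end{equation}
\end{prop}
\begin{proof}
Consider a set of $d$ points in the plane linked to $r$ collinear points by curves of degrees $\sigma$ and $k$. Let $(n_j)$ be the first difference of its Hilbert function. It is obtained from the sequence
$$\min(j+1,\ \sigma,\ \sigma+k-1-j),\qquad 0\leq j\leq\sigma+k-2,$$
by subtracting $1$ from each of the last $r$ terms. In particular $n_j=0$ for $j\geq\lambda$. Direct summation gives
\begin{equation}\label{sums}
2\sum_jn_j(j-1)=e+d,\qquad 6\sum_jn_j\binom j2-\frac{11}{2}e+\frac12d(d-16)=\frac{e^2}{d}-\Delta_0.
\end{equation}
The first equality shows that $\gamma=\sum n_j(j-1)-(\pi-1)$ is an integer.

Let $(n'_j)$ be the corresponding sequence for $\Gamma$. By Theorem \ref{lift}(1), we have $n'_j=n_j=j+1$ for $j<\sigma$. Suppose that $n'_j<n_j$ for some $j$. Then $n'_j<\sigma$, so Theorem \ref{lift}(2) gives
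$$n'_{j+i}\leq\max(n_j-1-i,0)\leq n_{j+i}\qquad\text{for all } i\geq0.$$
Both sequences have sum $d$, so every partial sum of $(n'_j)$ is at least the corresponding partial sum of $(n_j)$.

Let $h$ be the Hilbert function of $C$, and let $p(t)=dt+1-\pi$. The first difference of $h$ is at least the Hilbert function of $\Gamma$. Hence, for $t\geq0$,
\begin{equation}\label{hp}
h(t)-p(t)\geq\sum_jn_j\max(j-t-1,0)-\gamma.
\end{equation}
Taking $t\gg0$ we find $\gamma\geq0$.

The ideal sheaf of $\Gamma$ is $\lambda$-regular. By \cite[Lecture 14]{Mum}, it follows that for $t\geq\lambda-1$ we have $p(t)-h(t)=h^1(\ii_C(t))$, and that in this range $h^1(\ii_C(t))$ decreases strictly until it vanishes. With \eqref{hp} for $t=\lambda-1$, this gives
\begin{equation}\label{tail}
h(\lambda-1+i)-p(\lambda-1+i)\geq-\max(\gamma-i,0)\qquad(i\geq0).
\end{equation}
The Hilbert function of $S$ in degree $m$ is at least $\sum_{t=0}^mh(t)$, and for $m\gg0$ it equals $\chi(\oo_S(-1))+\sum_{t=0}^mp(t)$. Using \eqref{hp} for $t\leq\lambda-2$ and \eqref{tail} for the remaining $t$, we get
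$$\chi(\oo_S(-1))\geq\sum_jn_j\binom j2-(\lambda-1)\gamma-\binom{\gamma+1}{2}.$$
By \eqref{chiS}, \eqref{sums} and $d_1=e-2\gamma$, this means that $d_2\geq e^2/d-\Delta_0-(6\lambda-14)\gamma-3\gamma^2$, which is \eqref{exact}.
\end{proof}

\begin{cor}\label{unif}
We have $\eps_\sigma\geq0$. If moreover $\sigma\geq6$ and $d\leq180$, then
\begin{equation}\label{uniform}
uw\leq\eps_\sigma(u_\sigma+5)+\Big(\frac{3d}{4}+1\Big)\eps_\sigma^2.
\end{equation}
\end{cor}
\begin{proof}
Put $c=(du_\sigma-e)/2=r(\sigma-r)(\sigma-1)/(2\sigma)$. Then $d\eps_\sigma/2=\gamma+c\geq0$. Since $\lambda\leq u_\sigma+4$, inequality \eqref{exact} implies
$$\Delta\leq\Delta_0+(2u_\sigma+10)\gamma+\Big(3+\frac4d\Big)(\gamma+c)^2.$$
Now $d-z=(\sigma-r)(k-r)$, so $\Delta_0\leq r(\sigma-r)(k-r)\leq r(\sigma-r)d/\sigma$. The last number is at most $(2u_\sigma+10)c$ as soon as $d\leq\sigma^2(\sigma-1)$, and this holds under our hypotheses. Dividing by $d$ gives \eqref{uniform}.
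\end{proof}

For $\sigma=2$ the corollary yields
\begin{equation}\label{cast}
d-4-u\geq\tfrac d2-1.
\end{equation}

\section{The Hodge index theorem on the secant variety}\label{sec-secant}
We come to the inequality that bounds $w$ from below.

\begin{prop}\label{hodge}
We have
$$2v^2-\frac{2d_3}{d_1}\leq(d-8)w+\frac{2(d-4)}{d-4-u}\,w^2.$$
\end{prop}
\begin{proof}
Let $W$ be the blow-up of $X\times X$ along the diagonal $\iota\colon X\to X\times X$, with exceptional divisor $F$. For a divisor class $P$ on $X$, denote by $P_1$ and $P_2$ its pull-backs from the two factors. A point of $W$ determines a subscheme of length $2$ of $X$. The sections of $\oo(1)$ on these subschemes form a globally generated bundle $\mathcal V$ of rank $2$, which is an extension
$$0\to\oo_W(H_2-F)\to\mathcal V\to\oo_W(H_1)\to0.$$
The sevenfold $\PP(\mathcal V)$ is the universal secant line, and its tautological class $\xi$ is nef. By the Hodge index theorem and passage to the limit from ample classes, the form $(\alpha,\beta)\mapsto\alpha\beta\xi^5$ on $N^1(\PP(\mathcal V))_{\mathbb R}$ has at most one positive eigenvalue.

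The image of $\xi^5$ on $W$ is $\sum_{i=0}^4H_1^{4-i}(H_2-F)^i$. The images of $F,F^2,F^3,F^4$ on $X\times X$ are $0$, $0$, $\iota_*[X]$, $-\iota_*K_X$ \cite[Cor.~4.2.2]{Ful}. So the image of $\xi^5$ on $X\times X$ is the double point class
$$\sum_{i=0}^4H_1^{4-i}H_2^i-\iota_*(A+4H).$$
We deduce that the form
$$B(P,Q)=\tfrac12(P_1+P_2)(Q_1+Q_2)\xi^5=(d-8)PQH+(PH^2)(QH^2)-2PQA$$
on $N^1(X)_{\mathbb R}$ has at most one positive eigenvalue.

Take $P=A-uH$. Then $PH^2=0$, $P^2H=PHA=-d_1w$ and $P^2A=d_3+d_1(w^2-v^2)$. Hence
$$B(H,H)=2d(d-4-u),\quad B(H,P)=2d_1w,\quad B(P,P)=d_1\big(2v^2-2w^2-(d-8)w\big)-2d_3.$$
By \eqref{cast} we have $B(H,H)>0$, and so $B(P,P)\leq B(H,P)^2/B(H,H)$. Dividing by $d_1$ gives the assertion.
\end{proof}

\begin{rem}
Using the classes $P_1$ alone amounts to the Hodge index theorem on the double point divisor in $X$. The symmetric classes $P_1+P_2$ produce the coefficient $2$ of $PQA$, which doubles the left-hand side of Proposition \ref{hodge}.
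\end{rem}

Put $x=d-8$ and $\varphi(v)=2(v-1)^3/v$. Lemma \ref{siu} and Proposition \ref{hodge} together give
\begin{equation}\label{key}
\varphi(v)\leq xw+\frac{2(d-4)}{d-4-v-w}\,w^2.
\end{equation}

\section{The second reduction and lower bounds for $\Delta$}\label{sec-red}
To exploit \eqref{key} we need a lower bound for $v$. The logarithmic Miyaoka--Yau inequality for the pair $(X,S)$ provides one. We obtain a better one by passing to $Z$ and giving the boundary the coefficient $\frac12$.

\begin{prop}\label{slope}
\begin{enumerate}
\item If $\chi(\oo_X)\leq1$, then $\displaystyle 6v+\frac1v\geq x+5-\frac{x-3/2}{u}$.
\item If $\chi(\oo_X)\geq2$, then $\displaystyle\frac{103}{16}v+\frac{43}{64v}\geq x+\frac{77}{32}-\frac{x-2}{2u}$.
\end{enumerate}
\end{prop}
\begin{proof}
If $\chi(\oo_X)\leq1$, then \eqref{chiX} gives $3v+d_3/d_1\geq d-6-(d-10+24/d)/u$. Since $24/d<1/2$, assertion (1) follows from Lemma \ref{siu}.

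Assume now that $\chi(\oo_X)\geq2$. Let $\psi\colon X\to Z$ be as in Theorem \ref{adj}, with exceptional divisor $R$. The fibers of $R$ have degree $-1$ on $K_X$ and $0$ on $A$, so they are lines. They form a family of dimension at most $1$, so $S$ contains none of them. Hence $\psi$ maps $S$ isomorphically onto a surface $L\subset Z$, and we have $\psi^*L=H+R$ and $A'=K_Z+L$.

Suppose first that $2K_Z+L=K_Z+A'$ is not nef. Then $Z$ has an extremal ray whose rational curves $\ell$ satisfy $-K_Z\ell>A'\ell\geq1$. By Mori's classification \cite{Mori}, there are three possibilities for its contraction.
\begin{itemize}
\item The image is a point or a curve. Then $\chi(\oo_X)=\chi(\oo_Z)\leq1$, contrary to our assumption.
\item It contracts a surface $\Pi\simeq\PP^2$ with $K_Z|_\Pi=\oo(-2)$ and $A'|_\Pi=\oo(1)$. The strict transform $T$ of $\Pi$ satisfies $A^2T=1$ and $AHT\leq A'L\Pi=3$. Then \eqref{segre} gives $d\leq35$, which is excluded.
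\item It is a $\PP^1$-bundle whose fibers have degree $1$ on $A'$, hence degree $3$ on $L$. A general fiber avoids $\psi(R)$, so $A-\frac13H$ is not big, and Lemma \ref{siu} gives $d_3\leq d_2$. By \eqref{c2}, Theorem \ref{MY} for $(X,S)$ with $a=1$ reads $(d-10)d_1\leq5d_2+\frac58d_3$. Thus $v\geq\frac{8}{45}(x-2)$, which implies (2) because $x\geq45$.
\end{itemize}

It remains to treat the case where $K_Z+\frac12L=A'-\frac12L$ is nef. We have $A'^3=d_3$ and $A'^2L=d_2$. Put $a_1=A'L^2$ and $a_0=L^3$. Since $c_2(Z)K_Z=-24\chi(\oo_X)$ and $c_2(Z)L=c_2(S)-a_1$, Theorem \ref{MY} for $(Z,L)$ with $a=\frac12$ gives
\begin{equation}\label{half}
24\chi(\oo_X)\leq\tfrac12c_2(S)+\tfrac{17}{16}d_2-\tfrac38d_3-\tfrac{33}{32}a_1+\tfrac{3}{64}a_0.
\end{equation}
Now $a_1=A(H+R)H\geq d_1$, and $a_1\leq2d_2$ because $(2A'-L)A'L\geq0$. The Hodge index theorem on $L$ gives $a_0\leq a_1^2/d_2$. The function $t\mapsto-\frac{33}{32}t+\frac{3}{64}t^2/d_2$ decreases on $[0,2d_2]$. So the last two terms of \eqref{half} add up to at most $d_1\big(-\frac{33}{32}+\frac{3}{64v}\big)$. Inserting \eqref{c2} and \eqref{chiX} and dividing by $d_1$, we obtain
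$$d-\frac{239}{32}-\frac{d-10}{2u}\leq\frac{73}{16}v+\frac58\cdot\frac{d_3}{d_1}+\frac{3}{64v}.$$
Assertion (2) now follows from Lemma \ref{siu}.
\end{proof}

\begin{cor}\label{lower}
\begin{enumerate}
\item If $\chi(\oo_X)\leq1$, then $w>x/30$ and $u>x/5$.
\item If $\chi(\oo_X)\geq2$ and $d\geq65$, then $w>0.0308x$ and $u>0.1853x$.
\end{enumerate}
\end{cor}
\begin{proof}
Put $(v_0,w_0)=(x/6,\ x/30)$ in case (1), where $x\geq45$, and $(v_0,w_0)=(0.1545x,\ 0.0308x)$ in case (2), where $x\geq57$. Let $u_0=v_0+w_0$, so that $x/6\leq u_0\leq x/5$. We shall prove that $v\geq v_0$ and $w>w_0$.

Write the relevant inequality of Proposition \ref{slope} as $f(v)\geq\alpha-\beta/u$. Here $0<\beta\leq x$ and $f'\geq5$ on $[3,\infty)$. We claim that
\begin{equation}\label{checks}
f(v_0)\leq\alpha-\frac{\beta}{u_0}\qquad\text{and}\qquad\varphi(v_0)>xw_0+\tfrac52w_0^2.
\end{equation}
In case (1), the first inequality is $x+6/x\leq x+15/(2x)$. The second is $(1-6/x)^3>0.65$, which holds as $(13/15)^3>0.6509$. In case (2), we have
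$$f(v_0)<0.9946x+\frac5x<x-0.293+\frac5x<\alpha-\frac{\beta}{u_0}.$$
Moreover $v_0\geq8.8065$, so $\varphi(v_0)=2v_0^2(1-1/v_0)^3>0.0332x^2>xw_0+\frac52w_0^2$. This proves \eqref{checks}.

Note also that the coefficient of $w^2$ in \eqref{key} is at most $\frac52$ when $v+w\leq x/5$, and that $4t-6<\varphi'(t)<4t$ for $t\geq3$.

Suppose that $v=v_0-\delta$ with $\delta>0$. Then
$$5\delta\leq f(v_0)-f(v)\leq\frac{\beta(u_0-u)}{uu_0}.$$
As $u>3$, we have $\beta/(uu_0)<2$. Hence $u<u_0-2\delta$ and $w<w_0-\delta$. Now \eqref{key} gives
$$\varphi(v_0)-4v_0\delta\leq\varphi(v)\leq xw_0-x\delta+\tfrac52w_0^2.$$
Since $4v_0<x$, this contradicts \eqref{checks}. Thus $v\geq v_0$.

Suppose that $w\leq w_0$, and consider the two sides of \eqref{key} as functions of the first variable on $[v_0,v]$, with $w$ fixed. By \eqref{cast}, the derivative of the right-hand side is less than $8w_0^2/d<x/100$. The derivative of the left-hand side exceeds $4v_0-6>x/100$. So \eqref{key} remains true with $v_0$ in place of $v$. This again contradicts \eqref{checks}.
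\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}
Suppose that either $\chi(\oo_X)\leq1$ and $d\geq53$, or $\chi(\oo_X)\geq2$ and $d\geq65$. In both cases Corollary \ref{lower} gives
$$u>9,\qquad w>1.5,\qquad uw>0.0057x^2.$$
If $s\leq7$, then $\eps_s\geq0$ by Corollary \ref{unif}, and Proposition \ref{jac} gives $uw\leq(s-1)^3/s$. For $s\leq5$ this is at most $12.8$, a contradiction. For $s=6,7$ it gives $d\leq81$, so \eqref{uniform} is available with $\sigma=s$. There remain four cases. In each of them we choose a value of $\sigma$ and write $\eps=\eps_\sigma$.

\subsection{The case $s=6$}
Take $\sigma=6$, so that $u+\eps=d/6+1\geq59/6$. If $\eps\leq0.4$, then \eqref{uniform} gives
$$1.5\Big(\frac d6+0.6\Big)<0.4\Big(\frac d6+6\Big)+0.16\Big(\frac{3d}{4}+1\Big),$$
whence $d<27$. If $\eps>0.4$, then
$$uw+\eps(u+8)>1.5(u+\eps)+\eps(u+6.5)>14.75+6.2>\frac{125}{6},$$
which contradicts Proposition \ref{jac}.

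\subsection{The case $s\geq7$ and $\chi(\oo_X)\leq1$}
Take $\sigma=7$. From $u>x/5$ we get $0\leq\eps<(126-2d)/35$, so $d\leq62$. If $d\geq56$, then $\eps<0.4$ and \eqref{uniform} gives $uw<14$. But $uw>x^2/150>15$.

For $d=53,54,55$ we have $\lambda=13$, $\Delta_0<48$, and $e=497,516,537$ respectively. Since $d_1>d(d-8)/5$, we get $\gamma\leq9$ in all three cases. Then \eqref{exact} gives
$$\Delta<48+28\cdot9+3.1\cdot81<552,$$
whereas $\Delta=d_1w>477\cdot1.5>715$.

\subsection{The case $s\geq8$ and $\chi(\oo_X)\geq2$}
Take $\sigma=8$, which is allowed since $d\geq65$. We have $0\leq\eps<4.4824-0.0603d$, so $d\leq74$. If $d\geq67$, then $\eps<0.45$ and \eqref{uniform} gives $uw<19.3$. But $uw>0.0057\cdot59^2>19.8$.

For $d=65,66$ we have $\lambda=15$ and $\Delta=d_1w>686\cdot1.755>1200$. If $d=65$, then $e=717$, $\Delta_0<13$ and $d_1>686$, so $\gamma\leq15$ and \eqref{exact} gives $\Delta<1181$. If $d=66$, then $e=732$, $\Delta_0<31$ and $d_1>709$, so $\gamma\leq11$ and $\Delta<750$. Both are impossible.

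\subsection{The case $s=7$ and $\chi(\oo_X)\geq2$}
Take $\sigma=7$. For any number $w_1<w$, Proposition \ref{jac} gives
\begin{equation}\label{last}
w_1\Big(\frac d7+2\Big)+\eps(u+9-w_1)<\frac{216}{7}<30.86.
\end{equation}
Let $d\geq69$. Then $u>11.3$, and we may take $w_1=1.878$. If $\eps>0.49$, the left-hand side of \eqref{last} exceeds $22.2+9$. If $\eps\leq0.49$, then \eqref{uniform} gives
$$1.878\Big(\frac d7+1.51\Big)<0.49\Big(\frac d7+7\Big)+0.2401\Big(\frac{3d}{4}+1\Big),$$
whence $d<46$. Both are impossible.

Finally, let $65\leq d\leq68$. Then $\lambda=15$ and $u>10.56$, and we may take $w_1=1.7556$, so that $u+9-w_1>17.8$. The remaining data are as follows.
$$
\begin{array}{l|cccc}
d&65&66&67&68\\ \hline
e&725&744&765&788\\
\text{upper bound for }\Delta_0&41.6&59.0&67.8&63.6\\
\text{upper bound \eqref{exact} for }\Delta,\text{ if }\gamma\leq15&1202&1212&1212&1197\\
\text{lower bound for }\eps,\text{ if }\gamma\geq16&0.624&0.640&0.631&0.596\\
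\text{lower bound for the left side of \eqref{last}, if }\gamma\geq16&30.9&31.4&31.5&31.1
\end{array}
$$
If $\gamma\leq15$, then $d_1=e-2\gamma\geq695$, so $\Delta>695\cdot1.7556>1220$, against the upper bound in the table. If $\gamma\geq16$, the last row contradicts \eqref{last}. This completes the proof. \qed

\begin{thebibliography}{BOSS96}
\bibitem[BSS95]{BSS} M.~C. Beltrametti, M.~Schneider, A.~J. Sommese, \emph{Some special properties of the adjunction theory for $3$-folds in $\PP^5$}, Mem. Amer. Math. Soc. 116 (1995).
\bibitem[BC97]{BC} R.~Braun, M.~Cook, \emph{A smooth surface in $\PP^4$ not of general type has degree at most $66$}, Compositio Math. 107 (1997), 1--9.
\bibitem[BF94]{BF} R.~Braun, G.~Fl{\o}ystad, \emph{A bound for the degree of smooth surfaces in $\PP^4$ not of general type}, Compositio Math. 93 (1994), 211--229.
\bibitem[BOSS93]{BOSS1} R.~Braun, G.~Ottaviani, M.~Schneider, F.-O. Schreyer, \emph{Boundedness for non-general type $3$-folds in $\PP^5$}, in: Complex Analysis and Geometry, Plenum, New York, 1993.
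\bibitem[BOSS96]{BOSS2} R.~Braun, G.~Ottaviani, M.~Schneider, F.-O. Schreyer, \emph{Classification of conic bundles in $\PP^5$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 23 (1996), 69--97.
\bibitem[Cha89]{Chang} M.-C. Chang, \emph{Classification of Buchsbaum subvarieties of codimension $2$ in projective space}, J. Reine Angew. Math. 401 (1989).
\bibitem[DP95]{DP} W.~Decker, S.~Popescu, \emph{On surfaces in $\PP^4$ and $3$-folds in $\PP^5$}, in: Vector Bundles in Algebraic Geometry (Durham, 1993), Cambridge Univ. Press, 1995; arXiv:alg-geom/9402006.
\bibitem[DS00]{DS} W.~Decker, F.-O. Schreyer, \emph{Non-general type surfaces in $\PP^4$: some remarks on bounds and constructions}, J. Symbolic Comput. 29 (2000).
\bibitem[EFG08]{EFG} Ph.~Ellia, D.~Franco, L.~Gruson, \emph{Smooth divisors of projective hypersurfaces}, Comment. Math. Helv. 83 (2008); arXiv:math/0507409.
\bibitem[EP89]{EP} G.~Ellingsrud, C.~Peskine, \emph{Sur les surfaces lisses de $\PP^4$}, Invent. Math. 95 (1989), 1--11.
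\bibitem[Ful98]{Ful} W.~Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.
\bibitem[GP78]{GP1} L.~Gruson, C.~Peskine, \emph{Genre des courbes de l'espace projectif}, in: Algebraic Geometry (Troms{\o}, 1977), Lecture Notes in Math. 687, Springer, 1978.
\bibitem[GP82]{GP2} L.~Gruson, C.~Peskine, \emph{Section plane d'une courbe gauche: postulation}, in: Enumerative Geometry and Classical Algebraic Geometry, Progr. Math. 24, Birkh\"auser, 1982.
\bibitem[GT22]{GT} H.~Guenancia, B.~Taji, \emph{Orbifold stability and Miyaoka--Yau inequality for minimal pairs}, Geom. Topol. 26 (2022); arXiv:1611.05981.
\bibitem[Laz04]{Laz} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.
\bibitem[MR90]{MR} E.~Mezzetti, I.~Raspanti, \emph{A Laudal-type theorem for surfaces in $\PP^4$}, Rend. Sem. Mat. Univ. Politec. Torino 48 (1990).
\bibitem[Mor82]{Mori} S.~Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. 116 (1982), 133--176.
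\bibitem[Mum66]{Mum} D.~Mumford, \emph{Lectures on Curves on an Algebraic Surface}, Princeton Univ. Press, 1966.
\bibitem[NR16]{NR} D.~Naie, I.~Reider, \emph{Surfaces in $\PP^4$ lying on small degree hypersurfaces}, arXiv:1609.03706.
\bibitem[Rot37]{Roth} L.~Roth, \emph{On the projective classification of surfaces}, Proc. London Math. Soc. 42 (1937), 142--170.
\end{thebibliography}
\end{document}
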